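\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Multipliers on the Ces\`{a}ro space of Dirichlet series]
{The multiplier algebra of the Ces\`{a}ro space\\ of Dirichlet series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\h(ces_p)$, for $1<p<\infty$, be the space of Dirichlet series with
coefficients in the Ces\`{a}ro sequence space $ces_p$, and let $1/p+1/q=1$.
Bueno-Contreras, Curbera and Delgado proved that $\sum a_nn^{-s}$ is a
multiplier on $\h(ces_p)$ exactly when $\sum|a_n|n^{-1/q}$ is finite, and that
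this sum is the multiplier norm. We give a short proof of their theorem, in which
division with remainder takes the place of the Prime Number Theorem.
The proof also shows that the essential norm of a multiplier equals its norm.
\end{abstract}

\maketitle


\section{Introduction}\label{Intro}


The multipliers on a Banach space of Dirichlet series are often described by a
boundedness condition. Hedenmalm, Lindqvist and Seip showed that, for the
Hilbert space of Dirichlet series with square summable coefficients, they are
the Dirichlet series which extend to bounded analytic functions on
$\Re(s)>0$, \cite[Theorem 3.1]{hls}. Bayart obtained the same answer for the
Hardy spaces $\h^p$, \cite[Theorem 7]{bayart}.

A space with a different behavior was introduced by Bueno-Contreras, Curbera and
Delgado in \cite{bcd}. Fix $1<p<\infty$ and let $1/p+1/q=1$. A Dirichlet series
$g(s)=\sum_{k=1}^\infty b_kk^{-s}$ belongs to $\h(ces_p)$ when
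$$
\|g\|:=\bigg(\sum_{n=1}^\infty\Big(\frac1n\sum_{k=1}^n|b_k|\Big)^p\bigg)^{1/p}<\infty,
$$
that is, when its coefficients lie in the Ces\`{a}ro sequence space $ces_p$, for
which see \cite{bennett}. Such series converge on the half-plane
$\C_{1/q}:=\{s\in\C:\Re(s)>1/q\}$. A \emph{multiplier} on $\h(ces_p)$ is an
analytic function $f$ on $\C_{1/q}$ such that $M_f(g):=fg$ belongs to $\h(ces_p)$
whenever $g$ does. The multipliers form an algebra $\M(\h(ces_p))$, normed by the
operator norm $\|M_f\|$. The main theorem of \cite{bcd}, Theorem 4.8 there, states that
\begin{equation}\label{main}
\M(\h(ces_p))=\A^{1/q}\quad\text{with equality of norms,}
\end{equation}
where $\A^{1/q}$ consists of the series $f(s)=\sum_{j=1}^\infty a_jj^{-s}$ with
$$
\|f\|_{\A^{1/q}}:=\sum_{j=1}^\infty|a_j|j^{-1/q}<\infty.
$$
For Taylor series with coefficients in $ces_p$, the multipliers had earlier been
identified with the Wiener algebra by Curbera and Ricker,
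\cite[Theorem 3.1]{cr2013}, \cite[Theorem 4.1]{cr2014}.

The difficulty in \eqref{main} is the lower bound for $\|M_f\|$, since the
coefficients of $fg$ are sums in which cancellation may occur. The proof in
\cite{bcd}, the only earlier one known to us, tests $M_f$ on a two-parameter
family of infinite series supported on large primes. Their coefficients are
values of the derivative of $(x\log x)^\alpha$, and their partial sums are
estimated through the Prime Number Theorem and two lemmas on sums of these
values.

In this paper we prove \eqref{main} by testing $M_f$ on one sequence of Dirichlet
polynomials, supported on the integers
$$
L+1,\ 2L+1,\ \dots,\ L^2+1.
$$
If $k$ is one of these integers and $n=jk\le L^2$, then $j$ is the remainder of $n$ on
division by $L$. This rules out all cancellation in the first $L^2$ coefficients
of the product, whatever $f$ may be. The partial sums of our polynomials
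telescope, and no information about primes is needed.

The plan of choosing a test function with power-like partial sums, for which the
relevant convolution sums have a single term, is taken from \cite{bcd}. So is the
computation behind the easy inclusion, Proposition \ref{p-upper} below.
Truncating a critical power is the customary way of showing that the constant in
an inequality of Hardy type is sharp; see \cite[Chapter IX]{hlp}. Our
contribution is the choice of the support, which makes it possible to work with
polynomials, and directly at the critical exponent $1/q$.

Section \ref{Preliminaries} fixes the notation and checks that multipliers act
boundedly by Dirichlet convolution. Section \ref{section-main} contains the proof of
\eqref{main} (Theorem \ref{t-main}). In Section \ref{section-further} the same
polynomials give the essential norm of a multiplier (Theorem \ref{t-ess}).
No result of \cite{bcd} is assumed.


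\section{Preliminaries}\label{Preliminaries}


For a Dirichlet series $g(s)=\sum_{k=1}^\infty b_kk^{-s}$ and real $x\ge0$, write
$$
S_g(x):=\sum_{k\le x}|b_k|,\qquad\text{so that}\qquad
\|g\|^p=\sum_{n=1}^\infty\Big(\frac{S_g(n)}{n}\Big)^p.
$$
We often use that $p/q=p-1$. Setting $c:=1/(p-1)$, comparison with an integral gives
\begin{equation}\label{tail}
\sum_{n>m}n^{-p}\le c\,m^{1-p}\le\sum_{n\ge m}n^{-p},\qquad m=1,2,\dots.
\end{equation}

Let $g\in\h(ces_p)$. Since $S_g$ is nondecreasing, \eqref{tail} yields
$\|g\|^p\ge c\,m^{1-p}S_g(m)^p$, that is, $S_g(m)\le c^{-1/p}m^{1/q}\|g\|$.
Hence the coefficient functionals are continuous on the Banach space
$\h(ces_p)$. Summing over dyadic blocks, we also see that $g$ converges
absolutely on $\C_{1/q}$. The latter is clearly true for series in $\A^{1/q}$ as well.

Recall that a convergent Dirichlet series determines its coefficients, and that
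if $f(s)=\sum_j a_jj^{-s}$ and $g(s)=\sum_k b_kk^{-s}$ converge absolutely on a
half-plane, then on that half-plane
\begin{equation}\label{product}
f(s)g(s)=\sum_{n=1}^\infty\Big(\sum_{jk=n}a_jb_k\Big)n^{-s};
\end{equation}
see \cite[Theorems 11.3 and 11.5]{apostol}. The constant function $\mathbf 1$ belongs to
$\h(ces_p)$, so every multiplier $f=f\cdot\mathbf 1$ belongs to $\h(ces_p)$ and acts by
\eqref{product}. Each coefficient of $fg$ then depends continuously on $g$, and
$M_f$ is bounded by the closed graph theorem.


\section{The multiplier algebra of $\h(ces_p)$}\label{section-main}


The triangle inequality in \eqref{product} gives
\begin{equation}\label{triangle}
S_{fg}(n)\le\sum_{jk\le n}|a_j||b_k|=\sum_{j=1}^\infty|a_j|\,S_g(n/j).
\end{equation}
This is enough for one half of \eqref{main}; compare \cite[Theorem 4.5]{bcd}.

\begin{proposition}\label{p-upper}
Every $f\in\A^{1/q}$ is a multiplier on $\h(ces_p)$, and
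$\|M_f\|\le\|f\|_{\A^{1/q}}$.
\end{proposition}

\begin{proof}
Let $g\in\h(ces_p)$ and $j\ge1$. For each $k\ge1$ there are $j$ integers $n$ with
$\lfloor n/j\rfloor=k$, all of them at least $jk$. Thus
$$
\sum_{n=1}^\infty\Big(\frac{S_g(n/j)}{n}\Big)^p
\le\sum_{k=1}^\infty j\Big(\frac{S_g(k)}{jk}\Big)^p
=\big(j^{-1/q}\|g\|\big)^p.
$$
By \eqref{triangle} and Minkowski's inequality,
$\|fg\|\le\sum_j|a_j|j^{-1/q}\|g\|$.
\end{proof}

For the other half we look for $g$ such that \eqref{triangle} is an equality and
$S_g(x)$ is close to $x^{1/q}$, both over a long range. In that range $S_{fg}(n)$
will be close to $n^{1/q}\sum_j|a_j|j^{-1/q}$. For an integer $L\ge2$, define
$$
g_L(s):=\sum_{i=1}^{L}\Big((iL)^{1/q}-((i-1)L)^{1/q}\Big)(iL+1)^{-s}.
$$
The two lemmas below verify the two requirements.

\begin{lemma}\label{l-equality}
For every Dirichlet series $f(s)=\sum_{j=1}^\infty a_jj^{-s}$,
$$
S_{fg_L}(n)=\sum_{j=1}^\infty|a_j|\,S_{g_L}(n/j),\qquad 1\le n\le L^2.
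$$
\end{lemma}

\begin{proof}
If $m=j(iL+1)\le L^2$ with $i,j\ge1$, then $j<L$ and $j\equiv m\pmod L$, so $m$
determines $j$. Hence each of the first $L^2$ coefficients of $fg_L$ is a sum with
at most one nonzero term, and equality holds in \eqref{triangle}.
\end{proof}

\begin{lemma}\label{l-size}
Let $h_L:=\sum_{L<n\le L^2}1/n$. Then $\|g_L\|^p\le h_L+c$, and
$$
x^{1/q}\le S_{g_L}(x)+(2L)^{1/q},\qquad 0\le x\le L^2.
$$
\end{lemma}

\begin{proof}
By telescoping, $S_{g_L}(x)=(mL)^{1/q}$, where $m$ is the number of
$i\in\{1,\dots,L\}$ with $iL+1\le x$. So $S_{g_L}(x)$ vanishes for $x\le L$ and
never exceeds $\min\{x,L^2\}^{1/q}$. By \eqref{tail},
$$
\|g_L\|^p\le\sum_{L<n\le L^2}\frac1n+L^{2(p-1)}\sum_{n>L^2}n^{-p}\le h_L+c.
$$
If $x\le L^2$, then $m<L$, and so $x<(m+1)L+1\le mL+2L$. The second assertion now
follows from the subadditivity of $t\mapsto t^{1/q}$.
\end{proof}

\begin{theorem}\label{t-main}
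Let $1<p<\infty$ and $1/p+1/q=1$. The multipliers on $\h(ces_p)$ are precisely the
elements $f$ of $\A^{1/q}$, and $\|M_f\|=\|f\|_{\A^{1/q}}$.
\end{theorem}

\begin{proof}
Let $f(s)=\sum_{j=1}^\infty a_jj^{-s}$ be a multiplier. By Proposition
\ref{p-upper}, it suffices to show that $\sum_j|a_j|j^{-1/q}\le\|M_f\|$.
Fix $N\ge1$ and put
$$
A:=\sum_{j\le N}|a_j|j^{-1/q},\qquad B:=2^{1/q}\sum_{j\le N}|a_j|.
$$
For $L<n\le L^2$, Lemmas \ref{l-size} and \ref{l-equality} give
$$
An^{1/q}=\sum_{j\le N}|a_j|(n/j)^{1/q}\le S_{fg_L}(n)+BL^{1/q}.
$$
Divide by $n$ and take $\ell^p$-norms over $L<n\le L^2$. Since
$L^{p-1}\sum_{n>L}n^{-p}\le c$ by \eqref{tail}, Minkowski's inequality yields
$$
Ah_L^{1/p}\le\|fg_L\|+Bc^{1/p}.
$$
As $\|g_L\|^p\le h_L+c$ and $h_L\to\infty$, it follows that
$$
\frac{\|fg_L\|}{\|g_L\|}\ge\frac{Ah_L^{1/p}-Bc^{1/p}}{(h_L+c)^{1/p}}
\xrightarrow[L\to\infty]{}A.
$$
Since $N$ is arbitrary,
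\begin{equation}\label{lower}
\sum_{j=1}^\infty|a_j|j^{-1/q}\le\liminf_{L\to\infty}\frac{\|fg_L\|}{\|g_L\|}\le\|M_f\|.
\end{equation}
This completes the proof.
\end{proof}


\section{A further fact on multipliers on $\h(ces_p)$}\label{section-further}


It was shown in \cite[Theorem 5.1]{bcd} that a nonzero multiplier on $\h(ces_p)$ is
never compact. Because the supports of the polynomials $g_L$ move off to infinity,
\eqref{lower} gives the exact distance from $M_f$ to the compact operators, that
is, its essential norm.

\begin{theorem}\label{t-ess}
If $f$ is a multiplier and $K$ is a compact operator on $\h(ces_p)$, then
$\|M_f-K\|\ge\|f\|_{\A^{1/q}}$. Thus the essential norm of $M_f$ equals $\|M_f\|$.
\end{theorem}

\begin{proof}
The map $\sum_kb_kk^{-s}\mapsto\big((b_1/n,\dots,b_n/n)\big)_{n=1}^\infty$ is a linear
isometry of $\h(ces_p)$ into the $\ell^p$-sum of the finite-dimensional spaces
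$\ell^1_n$. Hence $\h(ces_p)$ is reflexive. The first $L$ coefficients of the unit
vector $u_L:=g_L/\|g_L\|$ vanish, so zero is the only weak cluster point of the
sequence $(u_L)$. Therefore $u_L\to0$ weakly, and $\|Ku_L\|\to0$. By \eqref{lower},
$$
\|M_f-K\|\ge\liminf_{L\to\infty}\big(\|fu_L\|-\|Ku_L\|\big)\ge\|f\|_{\A^{1/q}}.
$$
The right-hand side is $\|M_f\|$ by Theorem \ref{t-main}, and $K=0$ gives equality.
\end{proof}


\end{document}
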